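\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W[1]}}
\newcommand{\Copy}{\textnormal{\textsc{Copy}}}
\newcommand{\Cheap}{\textnormal{\textsc{Cheap Copy}}}

\begin{document}

\title{Finding a cheap or regular pattern is hard beyond bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that finding a cheapest copy of a pattern graph is $\Wone$-hard for
every recursively enumerable class of patterns of unbounded treewidth. For
regular patterns we prove the same without costs, under randomized reductions.
This settles Grohe's Embedding Conjecture for graphs with edge costs, and for
regular graphs.
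\end{abstract}

\section{Introduction}

In the subgraph problem we are given a $k$-vertex \emph{pattern} $H$ and an
$n$-vertex \emph{host} $G$, and must decide whether $G$ has a subgraph
isomorphic to $H$. If the edges of $G$ have costs, we may ask for the cheapest
such subgraph. When $H$ is a path, both versions are fixed-parameter tractable.
The $k$-path algorithms of Monien~\cite{Monien}, of Alon, Yuster and
Zwick~\cite{AYZ}, and of Koutis~\cite{Koutis} led to the $2^k n^{O(1)}$
algorithm of Williams~\cite{Williams}, who asked whether edge costs can be
handled equally fast. Nederlof~\cite{Nederlof} handles them in deterministic
$2^{k+o(k)}n^{O(1)}$ time. Without costs, undirected paths can now be found in
$2^{o(k)}n^{O(1)}$ time~\cite{ELSX}, whereas that bound for directed paths is
equivalent to $\FPT=\Wone$~\cite{KK}.

Which other patterns can be found in $f(k)n^{O(1)}$ time? Patterns of bounded
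treewidth can, with or without costs, as Plehn and Voigt~\cite{PV} showed in
1990. Color-coding and multilinear detection extend to these patterns as
well~\cite{AYZ,FLRSR}. In 2007 Grohe~\cite{Grohe} conjectured that no other
class of patterns is tractable, which has become known as the Embedding
Conjecture. The corresponding classifications are known for
homomorphisms~\cite{Grohe}, for counting copies~\cite{CM}, and for the colored
problem in which each pattern vertex has its own set of permitted
images~\cite{Grohe,Marx}. Without colors, a pattern can fold itself into a small
part of the host and bypass the gadgets of a reduction. Overcoming this took new
ideas even for single families: complete bipartite graphs were settled by
Lin~\cite{Lin}, and grids and walls by Chen, Grohe and Lin~\cite{CGL}.

We give two complete classifications. Theorem~\ref{cheap} shows that, unless
$\FPT=\Wone$, a cheapest copy can be found in $f(k)n^{O(1)}$ time exactly when
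the patterns have bounded treewidth. This holds for every recursively enumerable
class, and already for costs polynomial in $k$. So the patterns of Plehn and
Voigt are the only ones to which the algorithms for cheap paths can be extended.
Theorem~\ref{regular} removes the costs for every class of regular graphs, of
bounded or unbounded degree. It covers hypercubes, tori, regular expanders,
Cayley graphs, and any class of cubic graphs. One of its three cases uses a
randomized reduction. To our knowledge both theorems are new. We do not prove
the full conjecture: irregular patterns without costs are not covered.

Several of our tools come from earlier work. Encoding a clique in a grid follows
Grohe~\cite{Grohe}. Keeping a single copy of part of the pattern, called a
frame, follows Chen, Grohe and Lin~\cite{CGL}. The random graph in
Section~\ref{sec:regular} is a version of Lin's threshold graph~\cite{Lin}, of
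which we need a stronger property. Enforcing many equalities with one sum of
squares is a standard device, used for subgraph problems in~\cite{ALW}. What we
add are two ways of controlling how many times each part of the pattern is used:
anchors (Section~\ref{sec:cheap}) and a doubling argument
(Section~\ref{sec:regular}).

\section{Preliminaries}

Graphs are finite, simple and undirected. A vertex set is \emph{connected} if it
is nonempty and induces a connected subgraph. Two disjoint vertex sets are
\emph{adjacent} if an edge joins them. A graph is \emph{$K_{s,s}$-free} if it
has no $K_{s,s}$ subgraph, induced or not. It is \emph{$d$-degenerate} if its
vertices can be ordered so that each has at most $d$ later neighbors. Degrees
$\deg x$ and neighborhoods $N(x)$ refer to the pattern $H$.

An \emph{embedding} of $H$ in $G$ is an injective homomorphism
$\varphi:H\to G$. Its cost is the total cost of the images of the edges of $H$.
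For a class $\cH$ of graphs, $\Copy(\cH)$ asks whether a given $H\in\cH$ has an
embedding in a given $G$. The problem $\Cheap(\cH)$ asks whether there is an
embedding whose cost is at most a given budget. The parameter is $k=|V(H)|$. An
\emph{fpt-reduction} runs in $f(k)n^{O(1)}$ time and outputs a parameter of at
most $f(k)$, for some computable $f$. A randomized one may err with probability
$1/3$.

\paragraph{Results we use}
\begin{itemize}
\item (K\"uhn and Osthus~\cite{KO}.) For every graph $Q$ and every $s$ there is
a $d$ such that every $K_{s,s}$-free graph of average degree at least $d$ has an
induced subgraph that is a subdivision of $Q$.

\item (Korhonen~\cite{Korhonen}.) For all $g$ and $d$, every graph of maximum
degree at most $d$ and sufficiently large treewidth has a \emph{model of order
$g$}. By this we mean disjoint connected sets, called \emph{cells} and indexed
by the $g\times g$ grid, such that two cells are adjacent if and only if they
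are neighbors in the grid.

\item (Fomin, Golovach and Thilikos~\cite{FGT}.) For every $g$, every graph of
sufficiently large treewidth has either a $K_g$ minor or disjoint connected
cells indexed by the $g\times g$ grid with the following two properties:
neighbors in the grid are adjacent, and the indices of adjacent cells differ by
at most one in each coordinate. (They contract a connected graph to a clique or
to one of two triangulated grids $\Gamma_{g+2},\Pi_{g+2}$. We discard the border
of the grid, and the universal vertex of $\Pi_{g+2}$.)

\item (Lin~\cite{Lin}.) Deciding whether a graph has a $K_{s,s}$ subgraph is
$\Wone$-hard with parameter $s$.

\item (Grohe~\cite{Grohe}.) If $\cH$ is recursively enumerable and the cores of
its members have unbounded treewidth, then deciding whether a given $H\in\cH$
has a homomorphism to a given graph is $\Wone$-hard. The core of $H$ is a
smallest subgraph of $H$ to which $H$ has a homomorphism.
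\end{itemize}

\paragraph{Grid labels}
Let $\Gamma$ be a graph in which we seek a clique of size $r\geq2$. A
\emph{label} for position $(i,j)$ of the $r\times r$ grid is a pair $(u,v)$ of
vertices of $\Gamma$, where $u=v$ if $i=j$, and $uv\in E(\Gamma)$ if $i\neq j$.
Labels of neighboring positions in a row are \emph{compatible} if their first
entries agree, and labels of neighboring positions in a column are compatible if
their second entries agree. Labels of non-neighboring positions are always
compatible.

\begin{proposition}\label{labels}
The positions can be given pairwise compatible labels if and only if $\Gamma$
has an $r$-clique.
\end{proposition}

\begin{proof}
A compatible labeling gives position $(i,j)$ a label of the form $(u_i,v_j)$.
The diagonal forces $u_i=v_i$, so $u_1,\ldots,u_r$ is a clique. Conversely, a
clique gives the labeling $(u_i,u_j)$.
\end{proof}

\paragraph{Hosts}
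Each host we construct comes with a homomorphism $\pi:G\to H$. A vertex or edge
of $G$ lies \emph{above} its image under $\pi$. There will be a set
$F\subseteq V(H)$, the \emph{frame}, with exactly one host vertex above each
$a\in F$. That vertex is also called $a$, and it is adjacent to all vertices
above $N(a)$.

Given an embedding $\varphi$, we call the vertices and edges in its image
\emph{used}, and we put $\psi=\pi\circ\varphi$. For a vertex $x$ or an edge $e$
of $H$, let $m(x)$ or $m(e)$ be the number of used vertices or edges above it.
Thus $\sum_x m(x)=k$ and $\sum_e m(e)=|E(H)|$.

\begin{proposition}\label{faithful}
If $m(x)\leq 1$ for all $x$, then $m(x)=1$ for all $x$, and the used vertices
above the two ends of any edge of $H$ are adjacent.
\end{proposition}

\begin{proof}
The homomorphism $\psi:H\to H$ is injective, so it permutes both the vertices
and the edges.
\end{proof}

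\paragraph{Example}
Let $H$ be the cycle $abcd$, and suppose that two host vertices above $a$ are
both adjacent to two host vertices above $b$. These four vertices form a copy of
$H$ with $m(a)=m(b)=2$ and $m(c)=m(d)=0$. This copy ignores whatever the
reduction has encoded above $c$ and $d$. Our task is to rule out such copies.

\section{Hardness of the Cheap Copy Problem}\label{sec:cheap}

\begin{theorem}\label{cheap}
Let $\cH$ be a recursively enumerable class of graphs. If $\cH$ has bounded
treewidth, then $\Cheap(\cH)$ is fixed-parameter tractable. Otherwise it is
$\Wone$-hard under fpt-reductions, even when the costs are positive integers of
magnitude $O(k^7)$.
\end{theorem}

The first statement is the theorem of Plehn and Voigt~\cite{PV}. We prove the
second.

\begin{remark}\label{isolated}
We may assume that patterns have no isolated vertices. Otherwise, build the host
for the pattern without them, and then add $k$ isolated vertices to the host. We
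may also use negative costs. Every embedding uses $|E(H)|$ edges, so adding a
constant to all costs only shifts the budget.
\end{remark}

The proof has three parts. First we choose costs that force a cheap embedding to
use the whole frame and to preserve degrees. Once the degree of a frame vertex
is fixed, it gives a linear inequality for the numbers $m(x)$ of its neighbors.
Next we show that every $K_{s,s}$-free graph of large treewidth has a grid minor
for which these inequalities form a triangular system. Finally we give the
reduction, with a variant for patterns that contain $K_{s,s}$.

\paragraph{The host}
A \emph{block system} in $H$ is a list of disjoint connected sets
$B_1,\ldots,B_q$, each of size at least two, such that every vertex of the frame
$F=V(H)\setminus\bigcup_i B_i$ has a neighbor in $F$. An edge is \emph{inner} if
both ends lie in $F$ or both lie in the same block. Every vertex is incident
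with an inner edge.

Suppose each block $B_i$ has a set $S_i$ of labels, and we are told which labels
of different blocks are compatible. The host $G$ consists of the frame and a
vertex $(x,\sigma)$ above $x$ for each $x\in B_i$ and $\sigma\in S_i$. For an
edge $xy$ of $H$ within a block, join $(x,\sigma)$ to $(y,\tau)$ if
$\sigma=\tau$. For an edge $xy$ between two blocks, join them if $\sigma$ and
$\tau$ are compatible.

Let $e=xy$ be an edge of $H$ such that $e$ is inner or $y\in F$. Every host
vertex above $x$ is incident with exactly one edge above $e$. Hence every
embedding satisfies
\begin{equation}\label{one}
m(e)\leq m(x).
\end{equation}
Call an embedding \emph{tight} if
\begin{enumerate}
\item[(i)] $m(a)=1$ for all $a\in F$, and $m(e)=m(x)$ for every inner edge $e$
and each end $x$ of $e$; and
\item[(ii)] $\deg\psi(v)=\deg v$ for all $v\in V(H)$.
\end{enumerate}
Since blocks are connected, (i) implies that $m$ has a constant value $m_i$ on
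the vertices of $B_i$. Any choice of pairwise compatible labels gives a tight
embedding in which $\psi$ is the identity.

\paragraph{The costs}
The next proposition lets us enforce tightness together with one linear
condition of our choice.

\begin{proposition}\label{costs}
Let $Q=c_0+\sum_{e\in E(H)}c_e\,m(e)$ have integer coefficients with
$|c_e|\leq 2k$, and suppose $Q\geq-k^2$ for every embedding. Then we can compute
integer costs of magnitude $O(k^7)$ and a budget, such that an embedding is
within the budget if and only if it is tight and has $Q\leq0$.
\end{proposition}

\begin{proof}
For each vertex $x$, assign positive integers $\lambda(x,e)$ with sum $k$ to the
inner edges $e$ at $x$. Also fix one such edge $e_x$. Define
\begin{align*}
A&=\sum_{e\in E(H[F])}\bigl(1-m(e)\bigr)
 +\sum_x\ \sum_{\text{inner }e\ni x}\lambda(x,e)\bigl(1-m(e)\bigr),\\
D&=\sum_x(\deg x)^2\bigl(1+m(e_x)\bigr)
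 -2\sum_{xy\in E(H)}(\deg x+\deg y)\,m(xy).
\end{align*}
The terms of the first sum in $A$ are nonnegative. Since $\sum_x m(x)=k$, the
second sum equals
\[
\sum_x\ \sum_{\text{inner }e\ni x}\lambda(x,e)\bigl(m(x)-m(e)\bigr),
\]
whose terms are nonnegative by~\eqref{one}. So $A\geq0$, with equality exactly
when (i) holds.

Suppose (i) holds. Then $\sum_x(\deg x)^2m(e_x)=\sum_v(\deg\psi(v))^2$. Summing
over the edges of the pattern gives
$\sum_{xy}(\deg x+\deg y)\,m(xy)=\sum_v\deg v\cdot\deg\psi(v)$. Therefore
\[
D=\sum_v\bigl(\deg v-\deg\psi(v)\bigr)^2,
\]
which is zero if (ii) holds and at least one otherwise. Whether or not (i)
holds, we have $D\geq-4k|E(H)|\geq-2k^3$.

Put $P=9k^6A+3k^3D+Q$. If (i) fails, then $P\geq 9k^6-6k^6-k^2>0$. If (i) holds
and (ii) fails, then $P\geq3k^3-k^2>0$. For a tight embedding $P=Q$. Finally,
$P$ has the form $\sum_e w(e)m(e)-b$ for integers $b$ and $w(e)=O(k^7)$ that do
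not depend on the embedding. Give each host edge above $e$ the cost $w(e)$, and
let $b$ be the budget.
\end{proof}

\paragraph{Finding anchors}
An \emph{anchored $r$-grid} is a block system $B_1,\ldots,B_q$ with $q=r^2$,
together with a bijection between the blocks and the positions of the
$r\times r$ grid, and vertices $a_1,\ldots,a_q\in F$ called \emph{anchors}, such
that
\begin{itemize}
\item blocks at neighboring positions are adjacent, and
\item $a_i$ has a neighbor in $B_i$, and has none in $B_j$ for $j>i$.
\end{itemize}
Other pairs of blocks may be adjacent too.

\begin{proposition}\label{anchors}
For all $r$ and $s$, every $K_{s,s}$-free graph $H$ with no isolated vertices
and sufficiently large treewidth has an anchored $r$-grid.
\end{proposition}

\begin{proof}
It is enough to find blocks and anchors for which each \emph{anchor} has a
neighbor in $F$. Indeed, a vertex of $F$ with no neighbor in $F$ has a neighbor
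in some block, and we move it into that block. It is neither an anchor nor
adjacent to any other vertex of $F$, so no condition is disturbed.

We first claim that an anchored grid exists if, for some $d\geq1$, $H$ has a
$d$-degenerate induced subgraph with a $K_{4dq+2}$ minor. Order the vertices of
this subgraph so that each has at most $d$ later neighbors. Merge the branch
sets of the minor in pairs. This gives $2dq+1$ disjoint, pairwise adjacent,
connected sets, each of size at least two. For two such sets $X,Y$, let $v(X,Y)$
be the earliest vertex that is an end of an edge between $X$ and $Y$. By
averaging, there is a set $X$ such that $v(X,Y)\in X$ for at least $dq$ sets
$Y$. If $v(X,Y)\in X$, then this vertex has a later neighbor in $Y$. So a vertex
of $X$ equals $v(X,Y)$ for at most $d$ sets $Y$.

We can therefore choose sets $B_1,\ldots,B_q$ for which the vertices
$a_i=v(X,B_i)$ lie in $X$ and are distinct. Number them so that
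$a_1,\ldots,a_q$ is increasing. For $j>i$, the vertex $a_i\in X$ is earlier than
$v(X,B_j)$, so it has no neighbor in $B_j$. This is also true in $H$, because
the subgraph is induced. Each $a_i$ has a neighbor in $B_i$ and one in
$X\subseteq F$. The blocks are pairwise adjacent, so we may assign positions
arbitrarily. This proves the claim.

Now let $d$ be given by the K\"uhn--Osthus theorem for $s$ and for the graph
obtained from $K_{8q+2}$ by subdividing every edge once. If $H$ is not
$d$-degenerate, then it has an induced subgraph of minimum degree greater than
$d$, and hence an induced subdivision of that graph. Such a subdivision is
$2$-degenerate and has a $K_{8q+2}$ minor, so the claim applies. The claim also
applies if $H$ is $d$-degenerate and has a $K_{4dq+2}$ minor.

In the remaining case, the theorem of Fomin, Golovach and Thilikos provides a
$4r\times4r$ array of cells. Cut it into $r^2$ squares of size $4\times4$. In
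each square, let the block be the union of the twelve outer cells, and let the
anchor be a vertex of the four inner cells that has a neighbor in this block.
The anchor has no neighbor in any other block. It has a neighbor in $F$, because
the union of the four inner cells is connected.
\end{proof}

\paragraph{Reduction}
Given an instance $(\Gamma,r)$ of the clique problem, use Lin's theorem to
compute a graph $\Gamma'$ and an integer $s$ such that $\Gamma'$ contains
$K_{s,s}$ if and only if $\Gamma$ has an $r$-clique. Enumerate $\cH$ until a
pattern $H$ appears that has an anchored $r$-grid or contains $K_{4s+1,4s+1}$.
By Proposition~\ref{anchors} the search ends. Build the host as follows, and
give it the costs of Proposition~\ref{costs}.

\medskip\noindent
\emph{Case 1: $H$ has an anchored $r$-grid.} Give each block the grid labels of
its position. With $e_x$ a fixed inner edge at $x$, take
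\[
Q=\sum_{i=1}^q\ \sum_{x\in N(a_i)\setminus F}\bigl(m(e_x)-1\bigr).
\]

\noindent
\emph{Case 2: $H$ contains $K_{4s+1,4s+1}$.} Choose distinct vertices
$x_1,\ldots,x_{2s}$ on one side of this subgraph and $y_1,\ldots,y_{2s}$ on the
other, and start with the blocks $B_i=\{x_i,y_i\}$. If some other vertex has all
its neighbors among these $4s$ vertices, add it to a block containing one of its
neighbors. The result is a block system in which $x_i$ and $y_i$ are exactly the
vertices of $B_i$ of degree greater than $4s$.

Take a family of $f(s)\log|V(\Gamma')|$ colorings of $\Gamma'$ with colors
$1,\ldots,2s$, such that every sequence of $2s$ distinct vertices is colored
$1,\ldots,2s$ in order by some member. (Compose a perfect hash family~\cite{AYZ}
with all permutations of the colors.) Let $\Gamma''$ be the disjoint union of
the resulting colored copies of $\Gamma'$. Let $S_i$ be the set of vertices of
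$\Gamma''$ with color $i$. For $i\leq s<j$, labels in $S_i$ and $S_j$ are
compatible if they are adjacent in $\Gamma''$. All other labels are compatible.
Take
\[
Q=s^2-\sum_{i\leq s<j}m(x_iy_j).
\]
In both cases $Q$ satisfies the hypotheses of Proposition~\ref{costs}.

\paragraph{Runtime}
The time to find $H$ and its blocks is bounded by a computable function of $r$,
and so is $k$. The host has at most $k$ vertices per label, in addition to the
frame. So this is an fpt-reduction.

\paragraph{Correctness}
If $\Gamma$ has an $r$-clique, then in either case the blocks can be given
pairwise compatible labels. The resulting embedding is tight and has $m(e)=1$
for all $e$. Thus $Q=0$, and the embedding is within the budget. For the
converse, consider a tight embedding with $Q\leq0$.

In Case 1, exactly one pattern vertex is mapped to $a_i$, and by (ii) it has
degree $\deg a_i$. By (i), each edge from $a_i$ to the rest of the frame is used
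once. The remaining $|N(a_i)\setminus F|$ used edges at $a_i$ go to vertices
above the blocks. By~\eqref{one},
\[
|N(a_i)\setminus F|=\sum_{x\in N(a_i)\setminus F}m(a_ix)
\leq\sum_{x\in N(a_i)\setminus F}m(x).
\]
As $m(e_x)=m(x)$, each of the $q$ inner sums in $Q$ is nonnegative. Hence each
is zero, that is,
\[
\sum_{j\leq i}|N(a_i)\cap B_j|\,(m_j-1)=0\qquad(i=1,\ldots,q).
\]
This system is triangular with a nonzero diagonal, so every $m_i$ equals $1$. By
Proposition~\ref{faithful}, the used vertices above a block share one label, and
the labels of adjacent blocks are compatible. By Proposition~\ref{labels},
$\Gamma$ has an $r$-clique.

In Case 2, count the pattern vertices of degree greater than $4s$. Since $\psi$
preserves degrees and each frame vertex is used once, we get $\sum_i2m_i=4s$.
Let $\alpha=\sum_{i\leq s}m_i$ and $\beta=\sum_{j>s}m_j$, so that
$\alpha+\beta=2s$. The used vertices above $x_1,\ldots,x_s$ have $\alpha$
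distinct labels, and those above $y_{s+1},\ldots,y_{2s}$ have $\beta$ distinct
labels. Since $Q\leq0$, at least $s^2$ edges of $\Gamma''$ join these two
disjoint sets of labels. But $\alpha\beta\leq s^2$, with equality only if
$\alpha=\beta=s$. So the two sets span a $K_{s,s}$. It is connected, so it lies
in one copy of $\Gamma'$, and $\Gamma$ has an $r$-clique. This proves
Theorem~\ref{cheap}.

\section{Hardness for Regular Patterns}\label{sec:regular}

\begin{theorem}\label{regular}
Let $\cH$ be a recursively enumerable class of regular graphs. If $\cH$ has
bounded treewidth, then $\Copy(\cH)$ is fixed-parameter tractable. Otherwise it
is $\Wone$-hard under randomized fpt-reductions. The reduction is deterministic
if the members of $\cH$ contain arbitrarily large cliques, or if they are all
$K_{s,s}$-free for some $s$.
\end{theorem}

Again only hardness needs proof. Different members of $\cH$ may have different
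degrees, and we write $d$ for the degree of the pattern at hand. By Ramsey's
theorem, at least one of three things happens: the patterns contain arbitrarily
large cliques, they contain arbitrarily large induced $K_{p,p}$, or they are all
$K_{s,s}$-free for some $s$.

The first case follows from Grohe's theorem. A homomorphism is injective on
cliques, so the cores contain arbitrarily large cliques too. Moreover, $H$ has a
homomorphism to $G$ if and only if it embeds in the graph obtained by replacing
each vertex of $G$ with $k$ nonadjacent twins. We turn to the other two cases.

\subsection{Patterns with large induced bicliques}

\paragraph{Reduction}
We reduce from the problem of finding an $r$-clique in an $r$-partite graph
$\Gamma$ with given parts, where $r\geq2$. Let
\[
s=\binom r2,\qquad h=2(r+1)(2r+1).
\]
Find a pattern $H\in\cH$ with an induced $K_{s,h}$. Call its vertices $x_{ij}$
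for $1\leq i<j\leq r$ on one side, and $y_1,\ldots,y_h$ on the other. The rest
of $H$ is the frame. Pad $\Gamma$ with isolated vertices so that its order $n$
is a power of $2^{2r+1}$ and exceeds a suitable computable function of $k$.

Let $R$ be the union of disjoint sets $R_1,\ldots,R_h$ of size $n$. Form a
random bipartite graph $T$ between $V(\Gamma)$ and $R$ by including each edge
independently with probability $p=n^{-2/(2r+1)}$. The host vertices above
$x_{ij}$ are the edges of $\Gamma$ between parts $i$ and $j$. The host vertices
above $y_\ell$ are the elements of $R_\ell$. Join an edge $uv$ of $\Gamma$ to
$z\in R$ if both $u$ and $v$ are adjacent to $z$ in $T$. Together with the edges
at the frame, these are all the edges of $G$. The host has $O(n^2+kn)$ vertices.

\paragraph{Correctness}
Suppose $\Gamma$ has an $r$-clique. Except with probability
$h(1-p^r)^n\leq h\exp(-n^{1/(2r+1)})$, each $R_\ell$ contains a vertex adjacent
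in $T$ to the whole clique. These $h$ vertices, the $s$ edges of the clique, and
the frame form a copy of $H$.

Suppose instead that $\Gamma$ has no $r$-clique but $H$ has an embedding. Let
$Y$ be the set of used vertices of $R$, and let $X\subseteq V(\Gamma)$ be the
set of ends of the edges of $\Gamma$ that are used as host vertices. A host
vertex above $x_{ij}$ has only $d-h$ neighbors in the frame. If it is used, it
must have at least $h$ neighbors in $Y$. Similarly, each $z\in Y$ is adjacent to
at least $s$ used edges of $\Gamma$. Since $\Gamma$ has no $r$-clique, any $s$
of its edges have at least $r+1$ ends in total. Thus in $T$,
\begin{equation}\label{dense}
\text{each $u\in X$ has at least $h$ neighbors in $Y$, and each $z\in Y$ has at
least $r+1$ in $X$.}
\end{equation}
Since $|F|<k$, some vertex outside the frame is used. So $1\leq|X|\leq2k$ and
$1\leq|Y|\leq k$.

It remains to see that $T$ is unlikely to have sets of these sizes
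satisfying~\eqref{dense}. If $|X|=a$ and $|Y|=b$, then the number of edges
between them is at least $t=\max\{ha,(r+1)b\}$. There are at most
$n^a(hn)^b2^{ab}$ choices of $X$, $Y$ and these edges. Also
\[
a+b-\frac{2t}{2r+1}
\leq t\left(\frac1h+\frac1{r+1}-\frac2{2r+1}\right)=-\frac th\leq-1.
\]
Summing over $a$ and $b$, the probability is at most $2k^2h^k2^{2k^2}/n$. By the
padding, both error probabilities are less than $1/3$.

\subsection{Patterns without large bicliques}

Here we build a host in which the vertices above blocks have degree exactly $d$.
An embedding must then use each copy of a block entirely or not at all, and the
only danger is that it uses two copies. We show that this can happen only if $H$
contains another large grid in which twice as many vertices have common
neighbors. That cannot go on for long in a $K_{s,s}$-free graph.

A \emph{separated $r$-grid} in $H$ consists of disjoint, pairwise nonadjacent,
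connected \emph{blocks}, one for each position of the $r\times r$ grid, and one
further vertex, a \emph{joint}, for each pair of neighboring positions. The
joints are distinct and pairwise nonadjacent. Each joint is adjacent to the two
blocks of its pair and to no other block. The remaining vertices form the frame
$F$.

A block $B$ is \emph{doubled} if there are a homomorphism $\psi:H\to H$ and
disjoint sets $B',B''\subseteq V(H)$ such that
\begin{itemize}
\item each vertex of $F$ has at most one preimage under $\psi$;
\item $\psi$ maps each of $H[B']$ and $H[B'']$ isomorphically onto $H[B]$; and
\item for each $v\in B'\cup B''$, every neighbor of $\psi(v)$ in $F$ is the
image of a neighbor of $v$.
\end{itemize}

\begin{proposition}\label{doubling}
For all $r$ and $s$, every regular $K_{s,s}$-free graph $H$ of sufficiently
large treewidth has a separated $r$-grid with no doubled block.
\end{proposition}

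\begin{proof}
Suppose every separated $r$-grid in $H$ has a doubled block. Call a model a
\emph{$(\mu,t)$-model} if each cell contains $\mu$ vertices that have $t$ common
neighbors outside all the cells.

A \emph{tile} of a model is the union of a $3\times3$ square of cells. Its
\emph{pin} is a vertex of the middle cell whose distance within the tile from
the eight outer cells is greatest. The tile stays connected when its pin is
removed: the union of the outer cells is connected, and any other vertex of the
middle cell has a shortest path to them that avoids the pin. If a square of
cells is cut into tiles, then the tiles form a model, with or without their
pins.

\medskip\noindent
\emph{Claim: if $H$ has a $(\mu,t)$-model of order $r(3g+1)$, then it has a
$(2\mu,t)$-model of order $g$.}

\medskip
In the given model, choose an $r\times r$ arrangement of squares of
$3g\times3g$ cells, with gaps one cell wide between them. Cut each square into
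$g^2$ tiles and remove their pins. What remains of the square is connected, and
we start its block with this set. For two neighboring squares, choose a cell $W$
in the gap that neighbors both. Take a shortest path $w_1,\ldots,w_\ell$ in
$H[W]$ from a vertex adjacent to the first square to a vertex adjacent to the
second. Add $w_1,\ldots,w_{\ell-1}$ to the block of the first square, and let
$w_\ell$ be the joint. By minimality, none of the added vertices is adjacent to
the second square. The chosen cells $W$ are pairwise nonadjacent, and each is
adjacent to only its own two squares. So we have a separated $r$-grid, whose
frame contains the pins and all vertices outside the model.

Some block $B$ is doubled. Take $\psi$, $B'$ and $B''$ as in the definition. For
each of the $g^2$ tiles $Z$ of its square, with pin $z$, define a new cell
\[
Z^*=\bigl((B'\cup B'')\cap\psi^{-1}(Z)\bigr)\cup\psi^{-1}(z).
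\]
The first part consists of two copies of the connected set $Z\setminus\{z\}$.
The vertex $z\in F$ has a neighbor in $Z\setminus\{z\}$. So it has exactly one
preimage, and this preimage is adjacent to both copies. Hence $Z^*$ is
connected. Since $\psi$ is a homomorphism and $\psi(Z^*)\subseteq Z$, the new
cells are disjoint, and two of them can be adjacent only if their tiles are.
Conversely, new cells of adjacent tiles are adjacent within $B'$. So the new
cells form a model of order $g$.

An outer cell of $Z$ contains $\mu$ vertices with $t$ common neighbors outside
the old model. These neighbors lie in $F$. Each of them therefore has a unique
preimage, which lies outside the new cells and is adjacent to all $2\mu$
preimages in $B'\cup B''$ of the $\mu$ vertices. This proves the claim.

\medskip
Let $g_0=1$ and $g_{j+1}=r(3g_j+1)$. By the claim, if $H$ has a $(1,t)$-model of
order $g_j$, then $H$ contains $K_{2^j,t}$. Choose $d_0\geq s+4$ so that the
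K\"uhn--Osthus theorem applies, at average degree $d_0$, to $s$ and the
$g_s\times g_s$ grid.

If $d\geq d_0$, then $H$ has an induced subdivision of this grid. Assigning the
interior of each subdivided edge to one of its ends gives a model of order
$g_s$. Every vertex in it has at most four neighbors in the model, and hence at
least $s$ outside. So it is a $(1,s)$-model, and $H$ contains $K_{2^s,s}$, a
contradiction.

If $d<d_0$ and the treewidth is large enough, Korhonen's theorem gives a model
of order $3g_{d_0}$. Cutting it into tiles and removing the pins leaves a
$(1,1)$-model of order $g_{d_0}$. So $H$ has a vertex of degree at least
$2^{d_0}$, again a contradiction.
\end{proof}

\paragraph{Reduction}
Given a clique instance $(\Gamma,r)$, enumerate $\cH$ until a pattern $H$
appears that has a separated $r$-grid with no doubled block. This property can
be checked by exhaustive search, and by Proposition~\ref{doubling} the
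enumeration ends.

Above a vertex $y$ of a block, put a vertex $(y,\sigma)$ for each grid label
$\sigma$ of the block's position. For each edge $yy'$ within the block, join
$(y,\sigma)$ to $(y',\sigma)$. Above a joint $x$, put a vertex $(x,u)$ for each
$u\in V(\Gamma)$. Suppose $x$ is adjacent to a vertex $y$ of a block. If the two
positions of $x$ lie in the same row, join $(x,u)$ to $(y,\sigma)$ when $u$ is
the first entry of $\sigma$. If they lie in the same column, do so when $u$ is
the second entry. The frame is attached as usual. The host has
$O(k|V(\Gamma)|^2)$ vertices.

\paragraph{Correctness}
An $r$-clique gives a compatible labeling and hence an embedding. For the
converse, consider any embedding $\varphi$.

A host vertex $(y,\sigma)$ above a block has exactly one neighbor above each
neighbor of $y$, so its degree in $G$ is $d$. If it is used, then all its edges
are used. Since blocks are connected, the whole copy of the block with label
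$\sigma$ is then used, together with all edges incident with it. If two copies
of a block were used, then $\psi=\pi\circ\varphi$ and the preimages of these
copies under $\varphi$ would show that the block is doubled. Thus $m(y)\leq1$
for every $y$ in a block, and the same holds in the frame.

Now let $(x,u)$ be a used vertex above a joint. It has $d$ used neighbors, which
lie above the $d$ neighbors of $x$. These neighbors of $x$ are in blocks or in
the frame, so each has at most one used vertex above it. Hence $(x,u)$ is
adjacent to a used vertex above every neighbor of $x$. Fix a neighbor of $x$
that lies in a block. The label of the used vertex above it determines $u$, so
$m(x)\leq1$.

By Proposition~\ref{faithful}, exactly one copy of each block is used, and the
used vertex above each joint is adjacent to the used copies of both its blocks.
The labels of these copies are therefore compatible, and by
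Proposition~\ref{labels}, $\Gamma$ has an $r$-clique. This proves
Theorem~\ref{regular}.

\section{Conclusion}

Two gaps separate these theorems from the Embedding Conjecture for all graphs.

\begin{itemize}
\item Can the costs be removed for irregular patterns? Both of our proofs need
the embedding to preserve degrees. In Section~\ref{sec:cheap} the costs enforce
this, and in Section~\ref{sec:regular} it is automatic. Arbitrary subdivisions
of cubic graphs are a natural next case.

\item Can the random graph $T$ be replaced by an explicit one? This would make
Theorem~\ref{regular} deterministic in all cases. We need to exclude all sets of
size $O(k)$ that satisfy~\eqref{dense}, where $k$ may be much larger than $h$,
and it is not enough to exclude complete bipartite subgraphs.
\end{itemize}

\end{document}
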